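\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\sq}{\mathbin{\square}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Vol}{Vol}

\title{Percolation Inequalities, Entropy and Mixed Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove two conjectured inequalities for Bernoulli bond percolation on general graphs. The first, due to Gladkov and Zimin, says that if $a$ and $b$ rarely share a cluster avoiding $c$, then their connections to $c$ are almost independent. We obtain the optimal rate. The second, due to Gladkov, says that the probability of $n$ disjoint open paths between two vertices is log-concave in $n$. We derive it by showing that probabilities of disjoint connections are mixed volumes of polytopes. We also prove a decision tree version of Han's entropy inequality. It gives a sharp Poisson form of the van den Berg--Kesten inequality for two paths, which is the first case of a third conjecture.
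\end{abstract}

\section{Introduction}

Only a few inequalities for Bernoulli percolation are known to hold on every graph. The classical ones are the Harris--Kleitman (HK) inequality \cite{Har, Kle}, the van den Berg--Kesten (vdBK) inequality \cite{BK}, and the conditional correlation inequalities of van den Berg, H\"aggstr\"om and Kahn \cite{BKa, BHK}. Recent additions to this list have had strong consequences. Kozma and Nitzan \cite{KN} reduced $\theta(p_c)=0$ on $\mathbb Z^d$ to an inequality for finite graphs, which was proved in 2026 (see the accounts \cite{BR, Gou}). Gladkov \cite{Gla} used decision trees to bound the three-point function by two-point functions, and Hutchcroft \cite{Hut} extended this bound and applied it to critical long-range percolation.

The paper \cite{Gla} poses three conjectures about general graphs: one on three vertices and two on disjoint paths between a pair of vertices. We prove the first two in full, and the first case of the third.

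Section~\ref{sec:notation} sets up the notation, which follows \cite{Gla, GZ}. Throughout, $G=(V,E)$ is a locally finite connected graph, and under $\P$ every edge $e$ is open with its own probability $p_e$, independently of the others. Bars separate clusters. For example, $ab|c$ is the event that $a$ and $b$ lie in one cluster and $c$ lies in another.

In Section~\ref{sec:three} we prove the conjecture of Gladkov and Zimin \cite{GZ}, restated as \cite[Conj.~10.1]{Gla}. It predicts that the left side of \eqref{eq:three} is small, uniformly over all graphs, whenever $\P(ab|c)$ is small.

\begin{theorem}[see Theorem~\ref{thm:entropic}]\label{thm:three}
Let $a,b,c$ be vertices of $G$ and let $w=\P(ab|c)$. Then
\begin{equation}\label{eq:three}
\P(abc)\P(a|b|c)-\P(ac|b)\P(a|bc)\le w\Big(1+4\log\frac1w\Big)
\end{equation}
and
\begin{equation}\label{eq:cov}
w\,\P(bc)\le \P(abc)-\P(ac)\P(bc)\le w\Big(2+4\log\frac1w\Big).
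\end{equation}
\end{theorem}

The order $w\log(1/w)$ is optimal. It is attained by the gadget with which Gladkov, Pak and Zimin disproved the bunkbed conjecture \cite{GPZ}. Earlier, the conjecture was known under the extra assumption that $\P(ac|b)$ is small as well \cite[Theorem~1.3]{Gla}. Without this assumption, the estimate in \cite[Section~7.3]{Gla} has a factor $8$ in front of $\P(ac)\P(bc)$. By sending $c$ to infinity in \eqref{eq:cov}, we show that on every infinite graph the two usual truncated two-point functions agree up to a logarithmic factor (Corollary~\ref{cor:infinity}).

In Section~\ref{sec:AF} we move on to disjoint paths. Fix vertices $a_1,\dots,a_k$, and let $L(v_1,\dots,v_k)$ be the probability that there are $k$ edge-disjoint open paths which start at $a_1,\dots,a_k$ and end at $v_1,\dots,v_k$ in some order. Vertices may repeat and paths may have length zero. We show that $L$ is a mixed volume, which gives the following Alexandrov--Fenchel inequality for percolation.

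\begin{theorem}[see Theorem~\ref{thm:MV}]\label{thm:AF}
For $k\ge2$ and all vertices $u,v,v_3,\dots,v_k$,
\[
L(u,v,v_3,\dots,v_k)^2\ge L(u,u,v_3,\dots,v_k)\,L(v,v,v_3,\dots,v_k).
\]
\end{theorem}

Let $ab^{\sq n}$ be the event that $a$ and $b$ are joined by $n$ edge-disjoint open paths. The vdBK inequality says that $\P(ab^{\sq n})$ is submultiplicative in $n$. Theorem~\ref{thm:AF} upgrades this to log-concavity.

\begin{corollary}[formerly {\cite[Conj.~1.4]{Gla}}]\label{cor:log}
For all $n\ge1$,
\[
\P(ab^{\sq n})^2\ge \P(ab^{\sq (n-1)})\,\P(ab^{\sq (n+1)}).
\]
Consequently, $\P(ab^{\sq n})^{1/n}$ is nonincreasing in $n$.
\end{corollary}

Even the consequence $\P(ab^{\sq3})^2\le\P(ab^{\sq2})^3$ was known only for planar graphs with $a$ and $b$ on a common face \cite[Theorem~1.5]{Gla}.

Section~\ref{sec:Han} proves Han's inequality for decision trees. In Section~\ref{sec:Poisson} we use it to strengthen the vdBK inequality for two connections with a common endpoint.

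\begin{theorem}\label{thm:BK}
Let $a,b\ne c$ be vertices of $G$, possibly with $a=b$, and let $z=\P(a|c\cap b|c)$. Then
\begin{equation}\label{eq:BK}
\P(ac\sq bc)\le \P(abc)-z\log\frac{z}{\P(a|c)\P(b|c)}.
\end{equation}
\end{theorem}

Replacing $\log t$ by the smaller quantity $1-1/t$ turns the right side of \eqref{eq:BK} into the vdBK bound $\P(ac)\P(bc)$.

For $a\ne b$, let $\lambda_n\in[0,\infty]$ be the parameter for which a Poisson variable is at least $n$ with probability $\P(ab^{\sq n})$. In particular, $\P(a|b)=e^{-\lambda_1}$. The third conjecture \cite[Conj.~10.2]{Gla} states that $\lambda_1\ge\lambda_2\ge\lambda_3\ge\cdots$. It would imply that the expected maximal number of disjoint paths is at most $\lambda_1$. We prove the first inequality of this chain, and the bound on the expectation up to a factor $2$. The rest of the chain remains open.

\begin{theorem}\label{thm:Poisson}
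We have $\lambda_2\le\lambda_1$, that is,
\begin{equation}\label{eq:Poisson}
\P(ab^{\sq2})\le \P(ab)+\P(a|b)\log\P(a|b).
\end{equation}
Moreover, if $X$ is the maximal number of edge-disjoint open paths from $a$ to $b$, then
\begin{equation}\label{eq:mean}
\P(a|b)\le e^{-\E X/2}.
\end{equation}
\end{theorem}

Inequality \eqref{eq:Poisson} is sharp for every value of $\P(ab)$, as one sees by joining $a$ and $b$ by many parallel paths. For small $\P(ab)$ its right side is asymptotic to $\P(ab)^2/2$, half of the vdBK bound. Poisson bounds on disjoint occurrences are known for general events \cite{BaK}, but their parameter is a sum of probabilities. Here it would be the expected number of open paths, which can be arbitrarily large compared to $\lambda_1$.

\section{Definitions and notation}\label{sec:notation}

A configuration is a function $C\colon E\to\{0,1\}$, where $1$ means open. Logarithms are natural, and a term $s\log(\cdot)$ is zero when $s=0$. We write $ab\sq cd$ for the event that there are edge-disjoint open paths from $a$ to $b$ and from $c$ to $d$.

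It is enough to prove the results of the introduction for finite graphs. Indeed, along an exhaustion of $G$ by finite subgraphs, the indicators of all the events involved converge pointwise, and $X$ converges monotonically. So graphs are finite from now on unless stated otherwise. We allow multiple edges and loops.

For $S\subseteq V$, the \emph{cluster of $S$} is the set of edges that lie on open paths starting in $S$. The only correlation inequality we need besides HK is the following.

\begin{theorem}[{\cite[Theorems~1.4 and 2.1]{BHK}}]\label{thm:BHK}
Let $S$ and $T$ be disjoint sets of vertices. Conditionally on the event that no open path joins $S$ to $T$, an increasing function of the cluster of $S$ and an increasing function of the cluster of $T$ have nonpositive covariance.
\end{theorem}

The results on disjoint paths are proved in a directed setting.

\begin{definition}
A \emph{network} is a finite directed multigraph with arc set $E$, in which every arc $e$ is open independently with probability $p_e\in[0,1]$. The tail of $e$ is denoted by $e^-$ and its head by $e^+$. Paths in a network follow the directions of the arcs.
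\end{definition}

To turn an undirected graph into a network, replace each edge $e=uv$ by a new arc from $e^-$ to $e^+$, open with probability $p_e$, and four arcs $u\to e^-$, $v\to e^-$, $e^+\to u$, $e^+\to v$, open with probability $1$. Edge-disjoint open paths lift to arc-disjoint open paths. Conversely, arc-disjoint open paths between original vertices project to edge-disjoint open walks. So all the probabilities in Theorems~\ref{thm:AF}, \ref{thm:BK} and \ref{thm:Poisson} are preserved. Site percolation with vertex-disjoint paths also fits this setting, after each site is split into an arc.

\begin{definition}
A \emph{partial configuration} $\eta$ is a function from a subset of $E$ to $\{0,1\}$. Its domain is regarded as part of the data. For a measure $\nu$ on configurations, $\nu[\eta]$ is the probability that $C$ extends $\eta$.

A \emph{decision tree} queries the states of distinct arcs one at a time. The next arc, and the decision to stop, are determined by the previous answers. The \emph{output} of the tree is the partial configuration $Y=C|_R$, where $R$ is the set of queried arcs.
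\end{definition}

If $\eta$ is a possible output, then $Y=\eta$ exactly when $C$ extends $\eta$. Hence $\nu(Y=\eta)=\nu[\eta]$.

\begin{example}\label{ex:search}
The \emph{search from $o$} repeatedly queries the first unqueried arc, in a fixed order, whose tail is already known to be reachable from $o$ by an open path. It stops when there is no such arc. Then $R$ consists of all arcs, open or closed, whose tails are reachable from $o$.
\end{example}

\section{An entropic inequality for three vertices}\label{sec:three}

For three marked vertices $a,b,c$, not necessarily distinct, put
\[
u=\P(a|b|c),\quad w=\P(ab|c),\quad x=u+\P(a|bc),\quad y=u+\P(ac|b),\quad z=u+w.
\]
Thus $x$, $y$ and $z$ are the probabilities that $a$, $b$ and $c$, respectively, are separated from the other two marked vertices. We prove a stronger form of Theorem~\ref{thm:three}. It is chosen so that the difference of its two sides is convex in the probability of every edge at $a$.

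\begin{theorem}\label{thm:entropic}
In the notation above,
\begin{equation}\label{eq:entropic}
u\log\frac{u}{xy}\le u\log\frac zu+3w\log\frac zw+w\log\frac1w.
\end{equation}
\end{theorem}

Denote the left side minus the right side by
\begin{equation}\label{eq:Psi}
\Psi=u\log\frac ux-u\log y+u\log\frac uz+3w\log\frac wz+w\log w.
\end{equation}
Since $u\le x,y,z\le1$ and $w\le z$, this is a continuous function of the edge probabilities.

\begin{lemma}\label{lm:convex}
Let $a,b,c$ be distinct and let $e=av$ be an edge with $v\ne a$. Then $\Psi$ is a convex function of $p=p_e\in[0,1]$.
\end{lemma}

\begin{proof}
Each of $u,w,x,y,z$ is a nonnegative affine function of $p$, so it is either identically zero or positive on $(0,1)$. If $u\equiv0$, then $\Psi=w\log w$ is convex. So we assume that $u$, and hence $x$, $y$, $z$, are positive on $(0,1)$.

Fix $p\in(0,1)$. We denote by a prime the derivative at this point multiplied by $1-p$, and by two primes the second derivative multiplied by $(1-p)^2$. For an event $A$, the number $\P(A)'$ is the change in its probability when $e$ is forced to be open. Put
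\[
f_1=\P(a|bv|c),\qquad f_2=\P(a|b|cv),\qquad f_3=\P(ab|cv),\qquad f_4=\P(ac|bv),
\]
where $v$ may coincide with $b$ or $c$. Opening $e$ merges the clusters of $a$ and $v$, so
\[
w'=f_1-f_3,\qquad z'=-f_2-f_3,\qquad y'=-f_1-f_4.
\]
Let $\zeta=-z'/z\ge0$ and $\gamma=-y'/y\ge0$.

We apply Theorem~\ref{thm:BHK} twice. Given that $\{a,b\}$ is separated from $c$, the events $ab$ and $cv$ have probabilities $w/z$ and $\zeta$, and their intersection has probability $f_3/z$. Therefore
\[
f_3\le w\zeta.
\]
Given that $\{a,c\}$ is separated from $b$, the events $ac$ and $bv$ have probabilities $(y-u)/y$ and $\gamma$, and their intersection has probability $f_4/y$. Therefore $f_4\le(y-u)\gamma$. Since $f_1+f_4=y\gamma$, this means that
\[
u\gamma\le f_1.
\]
Now set $m=f_1+w\zeta-f_3$. Using $u=z-w$, we get
\begin{equation}\label{eq:m}
0\le u\gamma\le m,\qquad w'=m-w\zeta,\qquad u'=-m-u\zeta.
\end{equation}

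If $w\equiv0$, then \eqref{eq:m} gives $m=\gamma=0$ at every $p\in(0,1)$. In this case $y$ is constant, $z=u$, and $\Psi=u\log(u/x)-u\log y$ is convex by \eqref{eq:second} below. So assume that $w>0$.

For positive affine functions $s$ and $t$ we have
\begin{equation}\label{eq:second}
\Big(s\log\frac st\Big)''=s\Big(\frac{s'}s-\frac{t'}t\Big)^2.
\end{equation}
Hence the first term of \eqref{eq:Psi} is convex. By \eqref{eq:m}, the last three terms satisfy
\[
\Big(u\log\frac uz\Big)''=\frac{m^2}u,\qquad
\Big(3w\log\frac wz\Big)''=\frac{3m^2}w,\qquad
(w\log w)''=\frac{(m-w\zeta)^2}w.
\]
For the second term, \eqref{eq:m} gives
\[
(-u\log y)''=u\gamma^2+2u'\gamma=(u\gamma^2-2m\gamma)-2u\gamma\zeta\ge-\frac{m^2}u-2m\zeta.
\]
Adding up, we obtain
\[
\Psi''\ge\frac{3m^2+(m-w\zeta)^2}{w}-2m\zeta=\frac{(2m-w\zeta)^2}{w}\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropic}]
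We show that $\Psi\le0$ by induction on the number of edges, over all finite multigraphs, connected or not. If $c\in\{a,b\}$, then $u=w=0$ and $\Psi=0$. If $a=b$, then $u=0$ and $\Psi=w\log w\le0$.

Now let $a,b,c$ be distinct. If no edge joins $a$ to another vertex, then $w=0$, $x=1$ and $y=z=u$, so $\Psi=0$. Otherwise, choose such an edge $e$. By Lemma~\ref{lm:convex}, $\Psi$ is at most the larger of its values at $p_e=0$ and $p_e=1$. These are its values on the graphs obtained by deleting and by contracting $e$, and both are nonpositive by the induction hypothesis.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

Since $1-1/t\le\log t\le t-1$ and $z\le1$, inequality \eqref{eq:entropic} implies
\[
u-xy\le w+4w\log\frac1w.
\]
Let $\Delta$ be the left side of \eqref{eq:three}. The probabilities of the five partitions of $a,b,c$ sum to $1$, so
\[
xy=u\big(1-w-\P(abc)\big)+\P(ac|b)\P(a|bc).
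\]
Thus $u-xy=\Delta+uw\ge\Delta$, which proves \eqref{eq:three}.

The covariance of the events $ac$ and $bc$ equals
\[
\P(abc)\,z-\P(ac|b)\P(a|bc)=\Delta+w\,\P(abc).
\]
This gives the upper bound in \eqref{eq:cov}. The lower bound is the HK inequality for the events $ab\cup ac$ and $bc$: the first has probability $\P(ac)+w$, and their intersection is $abc$.
\qed

\subsection{Implications and remarks}

\begin{corollary}\label{cor:infinity}
Let $G$ be infinite. Write $a\infty$ for the event that the cluster of $a$ is infinite, and let $\tau$ be the probability that $a$ and $b$ lie in the same finite cluster. Then
\[
\tau\,\P(b\infty)\le\P(a\infty\cap b\infty)-\P(a\infty)\P(b\infty)\le\tau\Big(2+4\log\frac1\tau\Big).
\]
\end{corollary}

\begin{proof}
Exhaust $V$ by finite sets $V_n\ni a,b$, and identify all vertices outside $V_n$ into one vertex $c$. As $n\to\infty$, the events $ac$ and $bc$ decrease to $a\infty$ and $b\infty$, and $\P(ab|c)\to\tau$. Now apply \eqref{eq:cov}.
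\end{proof}

For supercritical percolation on $\mathbb Z^d$, the equality of the exponential decay rates of these two functions goes back to \cite{CCGKS}. Corollary~\ref{cor:infinity} holds pointwise and uses no geometry. Its upper bound is uniform in the edge probabilities, so it also applies near the critical point.

\begin{remark}\label{rem:sharp}
The logarithm cannot be removed. Take a path on $n\ge3$ vertices from $a$ to $b$ with edge probabilities $p$, and join each of its vertices to $c$ by an edge of probability $1-p$. By \cite[Proposition~5.4]{GPZ}, here $w=p^{2n-1}$, and the left side of \eqref{eq:three} is at least $\big(n\frac{1-p}{1+p}-1\big)w$. Letting $n\to\infty$ and then $p\to1$, we see that the constant $4$ cannot be replaced by anything smaller than $1/4$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:three} is specific to bond percolation. If $a,b,c$ are joined through a single site, open with probability $p$, then $w=0$ while the left side of \eqref{eq:three} equals $p(1-p)$. So \eqref{eq:three} is also a quantitative form of the theorem from \cite{GZ} that bond percolation cannot approximately simulate such a site.
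\end{remark}

\section{Alexandrov--Fenchel inequality for disjoint paths}\label{sec:AF}

For nonempty compact convex sets $K_1,\dots,K_N\subset\mathbb R^N$, the \emph{mixed volume} $\MV(K_1,\dots,K_N)$ is the coefficient of $t_1\cdots t_N$ in the polynomial $\Vol(t_1K_1+\dots+t_NK_N)$, where $t_i\ge0$. With this normalization, $\MV(K,\dots,K)=N!\Vol(K)$.

We use the following standard facts \cite[Section~5.1 and Theorem~7.3.1]{Sch}. The mixed volume is symmetric, nonnegative and monotone under inclusion. It is linear in each argument with respect to nonnegative Minkowski combinations. It vanishes if some $j$ of the sets lie in a common linear subspace of dimension less than $j$. Finally, it satisfies the Alexandrov--Fenchel inequality
\begin{equation}\label{eq:AF}
\MV(K,K',K_3,\dots,K_N)^2\ge\MV(K,K,K_3,\dots,K_N)\,\MV(K',K',K_3,\dots,K_N).
\end{equation}

The use of \eqref{eq:AF} for combinatorial log-concavity goes back to Stanley \cite{Sta}. See \cite{BH} for the general theory and \cite{ENQ} for recent applications to matchings. Both lemmas of this section are known, and we include their short proofs. The first is a version of Postnikov's formula for mixed volumes of coordinate simplices \cite{Pos}. The second is the correspondence between linkings and transversals from \cite{IP}. Chen and Liu \cite[Appendix~C.3]{CL} recently used a correspondence of this kind to approximate linking probabilities algorithmically. The new step is to combine the two lemmas and average the simplices over the percolation measure.

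Let $J$ be a set of size $N$. For $A\subseteq J$, let $\Delta_A\subset\mathbb R^J$ be the convex hull of the origin and the standard basis vectors indexed by $A$.

\begin{lemma}\label{lm:Hall}
Let $A_1,\dots,A_N\subseteq J$. Then $\MV(\Delta_{A_1},\dots,\Delta_{A_N})$ equals $1$ if the sets $A_i$ have a system of distinct representatives, and equals $0$ otherwise.
\end{lemma}

\begin{proof}
If $j_i\in A_i$ are distinct, then $\Delta_{\{j_i\}}\subseteq\Delta_{A_i}\subseteq\Delta_J$. The $N$ coordinate segments have mixed volume $1$, and so do $N$ copies of $\Delta_J$, so the claim follows by monotonicity. If there are no distinct representatives, then by Hall's theorem some $j$ of the sets have a union of size less than $j$, and the mixed volume vanishes.
\end{proof}

Now fix a network and vertices $a_1,\dots,a_k$. Add $k$ formal \emph{source arcs} $s_1,\dots,s_k$, where $s_i$ has head $a_i$ and no tail. Put $J=E\cup\{s_1,\dots,s_k\}$, and let $\In(v)$ be the set of elements of $J$ with head $v$. For $e\in E$, define
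\[
A_e^0=\{e\},\qquad A_e^1=\{e\}\cup\In(e^-),\qquad K_e=(1-p_e)\Delta_{A_e^0}+p_e\Delta_{A_e^1}.
\]

\begin{definition}
A \emph{route} in a configuration $C$ is a sequence of distinct elements of $J$ which consists of a source arc followed by zero or more open arcs, each starting at the head of the previous one. Sets $B_1,\dots,B_k\subseteq J$ are \emph{linked} in $C$ if there are $k$ pairwise disjoint routes such that the last element of the $i$-th route belongs to $B_i$.
\end{definition}

Disjoint routes start with different source arcs, and every walk contains a path with the same ends. Hence $L(v_1,\dots,v_k)$ is the probability that $\In(v_1),\dots,\In(v_k)$ are linked.

\begin{lemma}\label{lm:link}
The sets $B_1,\dots,B_k$ are linked in $C$ if and only if the family consisting of $A_e^{C(e)}$, $e\in E$, and $B_1,\dots,B_k$ has a system of distinct representatives.
\end{lemma}

\begin{proof}
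Suppose the routes are given. Represent $B_i$ by the last element of the $i$-th route. Represent $A_e^{C(e)}$ by the predecessor of $e$ if $e$ lies on a route, and by $e$ itself otherwise. These representatives are distinct.

Conversely, let $b_i$ represent $B_i$ and let $\sigma(e)$ represent $A_e^{C(e)}$. Consider the sequence $b_i,\sigma(b_i),\sigma(\sigma(b_i)),\dots$, continued for as long as its terms lie in $E$. The map $\sigma$ is injective, and the distinct elements $b_i$ are not in its image. So these $k$ sequences have no repetitions and are pairwise disjoint, and each ends at a source arc. If $e\in E$ occurs in one of them, then $\sigma(e)\ne e$. This forces $C(e)=1$ and $\sigma(e)\in\In(e^-)$. Thus the reversed sequences are the required routes.
\end{proof}

\begin{theorem}\label{thm:MV}
For all $B_1,\dots,B_k\subseteq J$,
\[
\P(B_1,\dots,B_k\text{ are linked})=\MV\big((K_e)_{e\in E},\Delta_{B_1},\dots,\Delta_{B_k}\big).
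\]
In particular, $L(v_1,\dots,v_k)=\MV\big((K_e)_{e\in E},\Delta_{\In(v_1)},\dots,\Delta_{\In(v_k)}\big)$.
\end{theorem}

\begin{proof}
There are $|E|+k=|J|$ arguments, so the mixed volume is defined. By linearity in each $K_e$, it equals
\[
\sum_{C\in\{0,1\}^E}\P(C)\,\MV\Big(\big(\Delta_{A_e^{C(e)}}\big)_{e\in E},\Delta_{B_1},\dots,\Delta_{B_k}\Big).
\]
By Lemmas~\ref{lm:Hall} and \ref{lm:link}, the mixed volume inside the sum is the indicator that $B_1,\dots,B_k$ are linked in $C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:AF} and Corollary~\ref{cor:log}}

Theorem~\ref{thm:AF} follows from Theorem~\ref{thm:MV} and \eqref{eq:AF} with $K=\Delta_{\In(u)}$ and $K'=\Delta_{\In(v)}$.

For the corollary, let $f(n)=\P(ab^{\sq n})$. Take $k=n+1$ and $a_1=\dots=a_k=a$. A path from $a$ to $a$ needs no edges, so $L$ equals $f(j)$ when $j$ of its arguments are $b$ and the others are $a$. Theorem~\ref{thm:AF} with $u=a$ and $v=v_3=\dots=v_k=b$ gives $f(n)^2\ge f(n-1)f(n+1)$. The sequence $f$ is nonincreasing with $f(0)=1$, so $\log f$ is concave on the interval where it is finite and vanishes at $0$. Hence $\log f(n)/n$ is nonincreasing.
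\qed

\subsection{Implications and remarks}

If $k,l,m\le n$ and $k+l+m=2n$, then Corollary~\ref{cor:log} gives $f(n)^2\le f(k)f(l)f(m)$. This removes the planarity assumption from \cite[Theorem~9.1]{Gla}. The site version of the corollary shows that the monochromatic arm exponents of critical planar percolation \cite{BN} form a convex sequence.

Other choices of convex bodies in \eqref{eq:AF} give other inequalities. The next one goes in the direction opposite to vdBK: it bounds the probability of disjoint connections from below by two-point functions.

\begin{corollary}
For any vertices $a,b,c,d$ of $G$,
\[
\P\big((ac\sq bd)\cup(ad\sq bc)\big)\ge\Big(\sqrt{\P(ac)\P(bd)}-\sqrt{\P(ad)\P(bc)}\Big)^2.
\]
\end{corollary}

\begin{proof}
Denote the left side by $\ell$. Take $k=2$, $a_1=a$ and $a_2=b$. Add surely open arcs $t_1$ and $t_2$ from $c$ and $d$, respectively, to new vertices. Write $I_j=\Delta_{\{j\}}$ and $Q(K,K')=\MV((K_e)_e,K,K')$. For $r,t>0$, let $K=rtI_{s_1}+I_{t_1}$ and $K'=(r/t)I_{s_2}+I_{t_2}$. By Theorem~\ref{thm:MV} we have $Q(I_j,I_j)=0$ for all $j$, and
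\[
Q(K,K)=2rt\,\P(bc),\quad Q(K',K')=\frac{2r}t\P(ad),\quad
Q(K,K')=r^2+rt\,\P(bd)+\frac rt\P(ac)+\ell.
\]
So \eqref{eq:AF} gives $r+\ell/r+t\P(bd)+\P(ac)/t\ge2\sqrt{\P(ad)\P(bc)}$. Taking the infimum over $r$ and $t$, we get $\sqrt\ell+\sqrt{\P(ac)\P(bd)}\ge\sqrt{\P(ad)\P(bc)}$. The same holds with $c$ and $d$ exchanged.
\end{proof}

\begin{example}
Unlike the vdBK inequality, Corollary~\ref{cor:log} does not extend to all increasing events. Consider a $3\times4$ array of edges, each open with probability $p$. Let $A$ be the event that some row or the first column is entirely open. As $p\to0$, the probabilities of one, two and three disjoint occurrences of $A$ are asymptotic to $p^3$, $3p^8$ and $p^{12}$. This sequence is not log-concave.
\end{example}

\section{Han's inequality for decision trees}\label{sec:Han}

Let $H$ denote the Shannon entropy. Han's inequality \cite{Han} says that if the coordinates of a random vector are split into fixed blocks, then the entropies of the blocks, each conditioned on all the others, sum to at most the entropy of the vector. We need a version in which both the set of coordinates and the blocks depend on the outcome. The block of an arc does not have to be known when the arc is queried.

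\begin{theorem}[Decision tree Han inequality]\label{thm:Han}
Let $C$ have an arbitrary distribution $\nu$ on $\{0,1\}^E$, and let $Y=C|_R$ be the output of a decision tree. Suppose that $R$ is partitioned into possibly empty blocks $B_i$, $i\in I$, which are functions of $Y$, and put $Z_i=C|_{R\setminus B_i}$. Then
\[
\sum_{i\in I}H(Y\mid Z_i)\le H(Y).
\]
\end{theorem}

\begin{proof}
Let $e_1,\dots,e_{|R|}$ be the queried arcs, in order. For $t\le|R|$, let $\xi_t=C(e_t)$ and let $\kappa_t$ be the index of the block containing $e_t$. For $|R|<t\le|E|$, set $\xi_t=\kappa_t=*$. The sequence $(\xi_t)$ carries the same information as $Y$. Its initial part $\xi_{<t}$ determines whether $t\le|R|$ and, if so, determines $e_t$.

A queried arc belongs to $B_i$ exactly when it is missing from the domain of $Z_i$. So the pair $(\xi_{<t},Z_i)$ determines whether $\kappa_t=i$, and when $\kappa_t\ne i$ it also determines $\xi_t$. Write $H_{t,i}$ for the entropy under $\nu(\,\cdot\mid\kappa_t=i)$, omitting events of probability zero. Then
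\[
H(\xi_t\mid\xi_{<t},Z_i)=\nu(\kappa_t=i)\,H_{t,i}(\xi_t\mid\xi_{<t},Z_i)\le\nu(\kappa_t=i)\,H_{t,i}(\xi_t\mid\xi_{<t}).
\]
Summing over $i$, we get
\[
\sum_{i\in I}H(\xi_t\mid\xi_{<t},Z_i)\le H(\xi_t\mid\xi_{<t},\kappa_t)\le H(\xi_t\mid\xi_{<t}).
\]
It remains to sum over $t$ and use the chain rule on both sides.
\end{proof}

\section{Poisson bounds for disjoint paths}\label{sec:Poisson}

Han's inequality is the usual route to Poisson-type bounds for self-bounding functions \cite{BLM}. The number of disjoint paths is not self-bounding, because one path can contain many pivotal edges. We get around this by grouping the edges into random blocks, so that pivotal edges in series are counted once.

Fix a network and two distinct vertices $o$ and $c$. A vertex is \emph{reachable} if there is an open path to it from $o$. Let $D$ be the event that $c$ is not reachable.

\begin{definition}
An arc $g$ \emph{separates} a vertex $v$ in $C$ if $v$ is reachable and every open path from $o$ to $v$ uses $g$. An arc $g$, open or closed, is a \emph{gate} if its tail is reachable and no arc separates its tail. We denote by $F_g$ the event that $g$ is a gate and separates $c$.
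\end{definition}

\begin{lemma}\label{lm:gate}
If some arc separates $v$, then exactly one gate separates $v$. In particular, the events $F_g$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Fix a simple open path $\pi$ from $o$ to $v$. It contains all arcs that separate $v$. Let $g$ be the first of them. An arc separating $g^-$ would precede $g$ on $\pi$ and would also separate $v$, so $g$ is a gate.

Let $h$ be a later arc that separates $v$. If an open path from $o$ to $h^-$ avoided $g$, we could continue it along $\pi$ and reach $v$ without $g$. So $g$ separates $h^-$, and $h$ is not a gate.
\end{proof}

\begin{theorem}\label{thm:gates}
If $z=\P(D)>0$, then
\begin{equation}\label{eq:gates}
\prod_{g\in E}\Big(1+\frac{\P(F_g)}z\Big)\ge\frac1z.
\end{equation}
\end{theorem}

\begin{proof}
Let $Y=C|_R$ be the output of the search from $o$ (Example~\ref{ex:search}). For an arc $g$, let $Y_g=C|_{R_g}$ be the output of the same search in the network with $g$ deleted. Then $R_g\subseteq R$, and $Y$ determines $Y_g$ and whether $D$ occurs. Let $\Gamma_g$ be the event that $g$ is a gate. A simple open path from $o$ to $g^-$ uses only arcs of $R_g$, so $Y_g$ determines whether $\Gamma_g$ occurs.

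Put $B_g=R\setminus R_g$ if $g$ is a gate, and $B_g=\varnothing$ otherwise. We claim that these blocks partition $R$. An arc $e\in R$ lies in $R\setminus R_g$ exactly when $g=e$ or $g$ separates $e^-$. If no arc separates $e^-$, then $e$ is a gate and lies only in $B_e$. Otherwise $e$ is not a gate, and it lies in exactly one block by Lemma~\ref{lm:gate}. This proves the claim. Since $\P$ is a product measure, it follows that almost surely
\begin{equation}\label{eq:product}
\P[Y]=\prod_{g\text{ gate}}\P[C|_{B_g}]=\prod_{g\text{ gate}}\frac{\P[Y]}{\P[Y_g]}.
\end{equation}

Let $\nu=\P(\,\cdot\mid D)$. Then, $\nu$-almost surely,
\[
\nu[Y]=\frac{\P[Y]}z,\qquad \nu[Y_g]=\frac{\P[Y_g]\,\P(D\mid Y_g)}z.
\]
Substituting into \eqref{eq:product} and taking logarithms, we obtain
\begin{equation}\label{eq:logs}
\sum_{g\in E}\mathbf 1_{\Gamma_g}\log\frac1{\P(D\mid Y_g)}
=\log\frac1z+\log\frac1{\nu[Y]}-\sum_{g\in E}\mathbf 1_{\Gamma_g}\log\frac{\nu[Y_g]}{\nu[Y]}.
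\end{equation}

We now take expectations and entropies under $\nu$. The second term on the right of \eqref{eq:logs} has mean $H(Y)$. The partial configuration $Z_g=C|_{R\setminus B_g}$ equals $Y_g$ on $\Gamma_g$ and equals $Y$ off $\Gamma_g$. Since $\Gamma_g$ is determined by $Y_g$,
\[
\E_\nu\Big[\mathbf 1_{\Gamma_g}\log\frac{\nu[Y_g]}{\nu[Y]}\Big]=H(Y\mid Z_g,\mathbf 1_{\Gamma_g})\le H(Y\mid Z_g).
\]
By Theorem~\ref{thm:Han}, these terms sum to at most $H(Y)$. Therefore
\begin{equation}\label{eq:sumlogs}
\log\frac1z\le\sum_{g\in E}\E_\nu\Big[\mathbf 1_{\Gamma_g}\log\frac1{\P(D\mid Y_g)}\Big]=\sum_{g\in E}\E_\nu\log(1+W_g),
\end{equation}
where $W_g=\mathbf 1_{\Gamma_g}\P(\overline D\mid Y_g)/\P(D\mid Y_g)$.

Conditioning on $Y_g$ gives
\[
z\,\E_\nu W_g=\P\big(\Gamma_g\cap\overline D\cap\{\P(D\mid Y_g)>0\}\big).
\]
If $c$ is reachable without $g$, then $Y_g$ contains an open path to $c$, and $\P(D\mid Y_g)=0$. So the event on the right is contained in $F_g$, and $\E_\nu W_g\le\P(F_g)/z$. Jensen's inequality, applied to each term of \eqref{eq:sumlogs}, now gives \eqref{eq:gates}.
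\end{proof}

\subsection{Proof of Theorem~\ref{thm:BK}}

If $z=0$, there is nothing to prove. Otherwise, turn $G$ into a network, and add a vertex $o$ with two surely open arcs, $g_a$ to $a$ and $g_b$ to $b$. Then $\P(D)=z$.

Both new arcs are always gates. The event $F_{g_a}$ says that $a$ is connected to $c$ and $b$ is not, and symmetrically for $F_{g_b}$. So the corresponding factors in \eqref{eq:gates} are $\P(b|c)/z$ and $\P(a|c)/z$.

For any other arc $g$, the event $F_g$ is disjoint from $D$, $F_{g_a}$ and $F_{g_b}$, so it is contained in $abc$. It is also disjoint from $ac\sq bc$, because on $F_g$ all open paths from $a$ or $b$ to $c$ use $g$. Since the events $F_g$ are disjoint, their probabilities over these arcs sum to at most $t=\P(abc)-\P(ac\sq bc)$. Using $1+s\le e^s$ in \eqref{eq:gates}, we get
\[
\frac{\P(a|c)\P(b|c)}{z^2}\,e^{t/z}\ge\frac1z,
\]
which is \eqref{eq:BK}.
\qed

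\subsection{Proof of Theorem~\ref{thm:Poisson}}

Inequality \eqref{eq:Poisson} is Theorem~\ref{thm:BK} for the triple $(a,a,b)$. Its right side equals $1-e^{-\lambda_1}-\lambda_1e^{-\lambda_1}$, so it is equivalent to $\lambda_2\le\lambda_1$.

For \eqref{eq:mean} we use a sequential coupling in the style of Marton \cite{Mar}, and compute its relative entropy along a decision tree, as in \cite{DM}. Work in a network with $o=a$ and $c=b$, and assume that $z=\P(D)>0$. Sample $C'$ from $\nu=\P(\,\cdot\mid D)$ and run the search from $a$ on $C'$. Let $e_1,\dots,e_{|R|}$ be the queried arcs and let $Y$ be the output.

Put $p_t=p_{e_t}$, and let $q_t$ be the probability under $\nu$ that $e_t$ is open, given the previous answers. If $p_t\in\{0,1\}$, then $q_t=p_t$. Such steps play no role, and we omit them from all sums. For the other steps, let $h_t$ be the probability under $\nu$ of an open path from $e_t^+$ to $b$, given the previous answers and given that $e_t$ is closed.

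The tail of $e_t$ is already known to be reachable. So $D$ holds with $e_t$ open exactly when, with $e_t$ closed, $D$ holds and there is no open path from $e_t^+$ to $b$. By Bayes' rule,
\begin{equation}\label{eq:q}
q_t=\frac{p_t(1-h_t)}{1-p_th_t}\le p_t,\qquad\text{so that}\qquad h_t=\frac{p_t-q_t}{p_t(1-q_t)}.
\end{equation}

Build $C$ from $C'$ by opening each closed queried arc $e_t$ with probability $(p_t-q_t)/(1-q_t)$, using independent coins. Given the previous answers and coins, $e_t$ is open in $C$ with probability $p_t$. Since $Y$ decides $D$, given $Y$ and all the coins the unqueried arcs are independent and have their original probabilities. Hence $C$ has distribution $\P$.

Let $S$ be the set of vertices reachable in $C'$, so that $a\in S$ and $b\notin S$. Take an open path from $a$ to $b$ in $C$, and consider its last arc with tail in $S$. This arc is queried and its head is outside $S$, so it is closed in $C'$ and was opened by a coin. The rest of the path is unqueried, so it is open in $C'$. Thus $X(C)$ is at most the number of arcs $e_t$ that were opened by a coin and whose head is joined to $b$ in $C'$. By \eqref{eq:q},
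\[
\E X\le\E_\nu\sum_t(p_t-q_t)h_t=\E_\nu\sum_t\frac{(p_t-q_t)^2}{p_t(1-q_t)}.
\]

For $0\le q\le p<1$ with $p>0$, the relative entropy of two Bernoulli laws satisfies
\[
d(q\,\|\,p)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}=\int_q^p\frac{r-q}{r(1-r)}\,dr\ge\frac{(p-q)^2}{2p(1-q)}.
\]
By the chain rule for relative entropy, we conclude that
\[
\E X\le2\,\E_\nu\sum_td(q_t\,\|\,p_t)=2\,\E_\nu\log\frac{\nu[Y]}{\P[Y]}=2\log\frac1z.
\]
This is \eqref{eq:mean}.
\qed

\section{Open problems}

We have not proved that $\lambda_{n+1}\le\lambda_n$ for $n\ge2$. Our argument relies on Lemma~\ref{lm:gate}, which assigns every explored arc to exactly one block, and we do not know a substitute for cuts with more than one edge. The full conjecture would imply that $X$ is dominated in the convex order by a Poisson variable with the same mean. So the following is a natural next step.

\begin{question}
Is the variance of the maximal number of edge-disjoint open paths between two vertices always at most its mean?
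\end{question}

Log-concavity is special to paths, but we do not know whether the same is true of \eqref{eq:Poisson}.

\begin{question}
Does $\P(A\sq A)\le\P(A)+\P(\overline A)\log\P(\overline A)$ hold for every increasing event $A$?
\end{question}

Finally, by Theorem~\ref{thm:three} and Remark~\ref{rem:sharp}, the best coefficient of $w\log(1/w)$ in \eqref{eq:three} lies between $1/4$ and $4$. It would be interesting to find it.

\end{document}
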